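\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Set-up}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
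\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\Rmin}{R^{\min}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sel}{Sel}

\title{A short proof of a minimal modularity lifting theorem for Siegel modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deo and Palvannan identified the ordinary $\GSp_4$ Hecke algebra through a stable Yoshida lift with a minimal Galois deformation ring, and showed that it is free over the Iwasawa algebra. We give a simpler proof under the same hypotheses. We choose the weight after the Taylor--Wiles primes, so that Serre vanishing replaces the horizontal control theorem. At those primes we use no $U_q$-operators, no stabilization and no integral level lowering.
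\end{abstract}

\maketitle

\section{Introduction}

Since the work of Wiles and Taylor--Wiles \cite{Wil,TW}, the usual way to identify a Galois deformation ring with a Hecke algebra has been to add auxiliary primes to the level and pass to a limit. Genestier--Tilouine \cite{GT} and Pilloni \cite{PilM} carried this out for Siegel modular forms of genus two. Building on their work, Deo and Palvannan \cite{DP} obtained an ``$R=\mathbb{T}$'' theorem for Hida families through a stable Yoshida lift. These arguments depend on exact control of the integral modules of forms at the auxiliary levels. The purpose of this paper is to prove the theorem of \cite{DP} with much less. We first recall its setting.

Let $p\geq5$ be a prime that splits in a real quadratic field $K$ of discriminant $\Delta_K$. Let $g_0$ be a cuspidal Hilbert newform over $K$ of level $\mathfrak{M}$ and trivial nebentypus, nearly ordinary at both primes above $p$, whose weights $\kappa_1\geq\kappa_2\geq2$ have the same parity. Write $\bar\tau:G_K\to\mathrm{GL}_2(\F)$ for its residual representation and $\bar\tau^c$ for the conjugate under $\mathrm{Gal}(K/\Q)$. The determinant of $\bar\tau$ is the odd character $\bar\epsilon^{\kappa_1-1}$, where $\epsilon$ is the $p$-adic cyclotomic character.

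\begin{setup}\label{setup}
We keep the hypotheses of \cite[Set-up 1.1]{DP}, with their labels.
\begin{itemize}[leftmargin=8.5em]
\item[\textsc{(Ind)}] Both $\bar\tau$ and $\bar\rho=\mathrm{Ind}_K^\Q\bar\tau$ are absolutely irreducible.
\item[\textsc{($p$-dist)}] The restriction of $\bar\rho$ to $G_{\Q_p}$ has four distinct Jordan--H\"older factors.
\item[\textsc{(optimallevel)}] The prime-to-$p$ conductor of $\bar\tau$ is $\mathfrak{M}$.
\item[\textsc{(squarefree)}] We have $\mathfrak{M}=(M)$ for a squarefree integer $M$ prime to $p\Delta_K$.
\item[\textsc{(cong)}] For $\ell\mid M$, we have $\ell^4\not\equiv1\pmod p$.
\item[\textsc{(cong-ram)}] For $\ell\mid\Delta_K$, with $\lambda$ the prime of $K$ above $\ell$, both $\ell^4-1$ and $a_\lambda(g_0)^2-(\ell+1)^2\ell^{\kappa_1-2}$ are $p$-adic units.
\item[\textsc{(bigimage)}] The image of $\bar\tau\oplus\bar\tau^c$ contains $\SL_2(\F_p)\times\SL_2(\F_p)$.
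\end{itemize}
\end{setup}

Put $N=M\Delta_K$, and let $S$ consist of $\infty$ and the primes dividing $Np$.

\subsection{The Hecke algebra and the deformation ring}\label{subsec:conv}
The stable Yoshida lift $f_0$ of $g_0$ is an ordinary Siegel eigenform of level $\Gamma_0^{(2)}(N)$ and weight $\bigl(\frac{\kappa_1+\kappa_2}{2},\frac{\kappa_1-\kappa_2}{2}+2\bigr)$. Let $\TT$ be the local factor through $f_0$ of Hida's ordinary Hecke algebra of this tame level. Let $\Rmin$ be the minimal ordinary deformation ring of $\bar\rho$ (Definition \ref{def:lifts}).

We make two conventions explicit. Forms of level $\Gamma_0^{(2)}(N)$ transform by the same character $\eta$ as $f_0$; it has order at most two and is trivial on scalars \cite[\S2]{HN}. Both rings have coefficients in $\OO=W(\F)$, and $\F$ is large enough that $\bar\rho$ itself satisfies Definition \ref{def:lifts}, as it must for $\Rmin$ to exist. We write $\Lambda=\OO\llbracket y_1,y_2\rrbracket$ for the weight algebra.

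\subsection{Main result}

\begin{Theorem}[{\cite[Theorem 1]{DP}}]\label{thm:main}
Assume Set-up \ref{setup}. Then the natural map $\Rmin\to\TT$ is an isomorphism, and $\TT$ is finite and free over $\Lambda$, hence over $\Z_p\llbracket y_1,y_2\rrbracket$.
\end{Theorem}

We do not revisit the applications given in \cite{DP}.

\subsection{Comparison with earlier works}
The Taylor--Wiles system of \cite{DP} rests on four imported results. These are Pilloni's presentation of the auxiliary deformation rings \cite[Proposition 5.6]{PilM}, his horizontal control theorem \cite[Theorem 9.1]{PilH}, the description of the Hecke operators at Klingen level in \cite{GT}, and the integral level lowering isomorphism \cite[Propositions 6.2 and 6.3]{PilM}. We use none of them, and no lemma of \cite{DP}. Our proof is still a Taylor--Wiles argument, with three simplifications.

Firstly, the $n$-th set of auxiliary primes only matters modulo $p^n$. We may therefore choose the primes first, and then move to a congruent weight so large that higher coherent cohomology vanishes. Freeness over the diamond operators follows from a \v{C}ech complex (Proposition \ref{prop:free}). No bound on the weight has to be uniform in the level.

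Secondly, we never identify the coinvariants at auxiliary level with the forms of minimal level. The limit argument (Lemma \ref{lem:limit}) works if their ranks are bounded, the deformation ring acts on them through $\TT$, and the diamond operators give the characteristic polynomial of inertia. All this can be checked one automorphic representation at a time, in characteristic zero.

Thirdly, \emph{every} lift of $\bar\rho$ is minimal at the primes dividing $N$, by Nakayama's lemma (Lemma \ref{lem:away}). Since $\Rmin$ is generated by traces, the map to $\TT$ then comes directly from classical points. This replaces the construction of a symplectic representation over $\TT$ and the analysis of Jordan forms in \cite[\S3]{DP}.

The substantial results we quote are stated in \S\ref{sec:siegel}. They are the existence and local properties of Galois representations, the vertical control theorem, and a relative vanishing theorem for toroidal compactifications. None of them concerns deformation rings.

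Many of the ingredients are due to others. Lemma \ref{lem:limit} is a variant of the patching arguments of Diamond \cite{Dia}, Fujiwara \cite{Fuj} and Kisin \cite{Kis}, and it uses the Cohen--Macaulay property as Snowden does \cite{Sno}. Weyl group invariants of diamond operators appear in the patching argument of Newton--Thorne \cite{NT}. The \v{C}ech argument goes back to Nakajima \cite{Nak}, and raising the weight to kill cohomology is familiar from the construction of congruences, as in \cite{Box}. The group theory in Lemma \ref{lem:TW} is adapted from \cite[\S4.2]{DP}, which follows \cite[Example 4.11]{CG}. The final passage from fixed weights to $\Lambda$ is that of \cite{DP}.

\subsection{The role of the hypotheses in Set-up \ref{setup}}
Some prime $\ell\neq p$ ramifies in $K$, and $\ell^4\equiv1\pmod5$ for $\ell\neq5$. Thus \textsc{(cong-ram)} forces $p\geq7$. The two congruence hypotheses also show that $|\GSp_4(\Z/N\Z)|$ is prime to $p$. We use \textsc{(bigimage)} only to find auxiliary primes.

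The hypotheses allow two of the characters in \textsc{($p$-dist)} to have ratio $\bar\epsilon$. The ordinary lifting ring at $p$ can then be singular (Remark \ref{rem:singular}). This case is not discussed separately in \cite{DP}. We cover it in Proposition \ref{prop:local}, whose length is due to this case alone.

\tableofcontents

\section{Siegel modular forms of genus two}\label{sec:siegel}

We define $\GSp_4$ by the antidiagonal alternating form with $\langle e_1,e_4\rangle=\langle e_2,e_3\rangle=1$. Let $\sB\supset\sT\supset\sZ$ be the upper triangular, diagonal and scalar subgroups. We write $G_\ell\supset I_\ell$ for decomposition and inertia groups, and use arithmetic Frobenius elements. Fix a Frobenius lift $\phi_p\in G_p$ with $\epsilon(\phi_p)=1$, and an isomorphism $\overline{\Q}_p\cong\mathbb{C}$.

Let $\XX$ be the set of weights $k=(k_1,k_2)$ with $k_1>k_2\geq4$ that are congruent modulo $p-1$ to the weight of $f_0$. For $k\in\XX$, let $P_k\subset\Lambda$ be the ideal generated by the two elements $1+y_i-(1+p)^{k_i}$.

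\subsection{Automorphic and Galois representations}
Let $q$ be an odd prime and $\Iw_q\subset\GSp_4(\Z_q)$ the Iwahori subgroup. For a character $\theta$ of $\sT(\Q_q)/\sZ(\Q_q)$, let $I(\theta)$ be the normalized principal series. Its parameter is the sum of
\[
\theta_1(x)=\theta(\diag(x,x,1,1)),\quad\theta_2(x)=\theta(\diag(x,1,x,1)),\quad\theta_3=\theta_2^{-1},\quad\theta_4=\theta_1^{-1}.
\]
We use two standard facts.
\begin{itemize}
\item[(P1)] An irreducible smooth representation with trivial central character, containing a line on which $\Iw_q$ acts by a character $\chi$ of $\sT(\F_q)$, is a constituent of some $I(\theta)$ with $\theta|_{\sT(\Z_q)}=\chi$ \cite[\S7]{Roc}.
\item[(P2)] The representation $I(\theta)$ is irreducible unless some $\theta_i/\theta_j$ equals $|\cdot|$ \cite[\S2.2]{RS}.
\end{itemize}

In what follows, $\Pi$ denotes a cuspidal automorphic representation of $\GSp_4$ over $\Q$ that is holomorphic of weight $k\in\XX$, is unramified at $p$ and has trivial central character. Hecke operators are normalized classically, so that $T_{\ell,0}=\ell^{k_1+k_2-6}$ and the Hecke polynomial is
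\[
X^4-T_{\ell,2}X^3+\ell\bigl(T_{\ell,1}+(\ell^2+1)T_{\ell,0}\bigr)X^2-\ell^3T_{\ell,2}T_{\ell,0}X+\ell^6T_{\ell,0}^2.
\]
One calls $\Pi$ \emph{ordinary} if the roots $\alpha_0,\dots,\alpha_3$ at $p$ have valuations $0$, $k_2-2$, $k_1-1$, $k_1+k_2-3$. Its eigenvalues for $U_{p,2}$ and $U_{p,1}$ are then $\alpha_0$ and $p^{2-k_2}\alpha_0\alpha_1$. By the Newton polygon, $\Pi$ is ordinary exactly when $T_{p,2}$ and $T'_{p,1}=p^{3-k_2}T_{p,1}$ act by units. These units are congruent to the eigenvalues of $U_{p,2}$ and $U_{p,1}$.

We say that $\Pi$ is \emph{congruent to $f_0$} if it is ordinary and its eigenvalues for the $U_{p,i}$ and almost all $T_{\ell,i}$ have the same reductions as those of $f_0$.

\begin{theorem}[Taylor, Laumon, Weissauer, Urban, Jorza]\label{thm:galois}
There is a continuous semisimple representation $\rho_\Pi:G_\Q\to\GSp_4(\overline{\Q}_p)$ with similitude character $\epsilon^{k_1+k_2-3}$ and the following properties.
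\begin{enumerate}
\item If $\ell\neq p$ and $\Pi_\ell$ is unramified, then $\rho_\Pi$ is unramified at $\ell$, and the characteristic polynomial of $\Frob_\ell$ is the Hecke polynomial.
\item If $\rho_\Pi$ is irreducible and $\Pi$ is ordinary, then $\rho_\Pi|_{G_p}$ is upper triangular in some basis. Its diagonal characters satisfy
\begin{equation}\label{eq:weight}
(\chi_1,\chi_2,\chi_3,\chi_4)|_{I_p}=(\epsilon^{k_1+k_2-3},\epsilon^{k_1-1},\epsilon^{k_2-2},1),
\end{equation}
and $\chi_4(\phi_p)$, $\chi_3\chi_4(\phi_p)$ are the eigenvalues of $U_{p,2}$, $U_{p,1}$.
\item If $\rho_\Pi$ is irreducible, $q\neq p$, and $\Pi_q$ is a constituent of $I(\theta)$, then the semisimplification of $\rho_\Pi$ on the Weil group at $q$ is $\bigoplus_i\xi\theta_i$, for a character $\xi$ with $\xi^2$ unramified.
\end{enumerate}
\end{theorem}

See \cite{Tay,Lau,Wei,Wei2} for the existence and (1), \cite{Urb} for (2), and \cite{Jor} for (3). A sharper form of (3) is in \cite[\S3]{Mok}; we do not need it.

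\subsection{Hida's ordinary Hecke algebra}
The following is the vertical control theorem; see \cite[Theorem 1.1]{Hid}, \cite[Theorem 7.1]{PilH} and \cite[Corollary 1.3]{PilP}.

\begin{theorem}[Hida, Pilloni]\label{thm:hida}
The ring $\TT$ is a reduced, finite and torsion-free $\Lambda$-algebra, generated by the $U_{p,i}$ and the $T_{\ell,i}$ with $\ell\notin S$.
\begin{enumerate}
\item For $k\in\XX$, the $\OO$-algebra maps $\TT/P_k\TT\to\overline{\Z}_p$ are the eigensystems of those $\Pi$ of weight $k$ and level $\Gamma_0^{(2)}(N)$ that are congruent to $f_0$. As $k$ varies, these points are dense in $\mathrm{Spec}\,\TT$.
\item The space of ordinary cusp forms of level $\Gamma_0^{(2)}(N)$ and weight $k\in\XX$ has dimension at most $d_0$, for some $d_0$ independent of $k$.
\end{enumerate}
\end{theorem}

By lying over, each $k\in\XX$ is the weight of at least one $\Pi$ as in (1).

\subsection{Integral structures}
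Let $\UU\subset\GSp_4(\widehat{\Z})$ be a neat open subgroup containing $\GSp_4(\Z_p)$, and let $Y_\UU$ be the Siegel threefold over $\OO$. Choose a smooth projective toroidal compactification $X_\UU$, whose boundary $D$ is a relative normal crossings divisor \cite{FC,LanB}. Let $\omega$ be the Hodge bundle, and put $\omega^k=\mathrm{Sym}^{k_1-k_2}\omega\otimes(\det\omega)^{k_2}$. Then $\det\omega$ is the pullback of an ample line bundle under the map $\varpi$ to the minimal compactification.

\begin{theorem}[{Lan \cite[Theorem 3.9]{LanK}}]\label{thm:lan}
We have $R^i\varpi_*\bigl(\omega^k(-D)\bigr)=0$ for all $i>0$.
\end{theorem}

The module $\cS_k(\UU)=H^0(X_\UU,\omega^k(-D))$ is the lattice of cusp forms that extend over $Y_\UU$. It is stable under the Hecke operators away from $p$.

For $k\in\XX$, it is also stable under $T_{p,2}$ and $T'_{p,1}$, by the Fourier expansion principle. We recall the reason. A coset representative $\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ with similitude $\nu$ carries the factor $\nu^{k_1+k_2-3}$ times the action of $d^{-1}$ in weight $k$. After normalization this is integral, unless $d$ has elementary divisors $(p,p)$ for $T_{p,2}$, or $(p,p^2)$ for $T'_{p,1}$. In those cases the denominator divides $p^3$, and it is cancelled by the character sum over the $p^3$ choices of $b$.

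\section{Shapes of the local Galois representations}

The space of $\bar\rho$ is $V=V_1\oplus V_2$, where $G_K$ acts on the summands by $\bar\tau$ and $\bar\tau^c$. It has a symplectic form with $V_1\perp V_2$ and similitude character $\bar\epsilon^{\kappa_1-1}$. Put $\fg=\mathfrak{sp}(V)$, which is self-dual under the trace form.

Choose a symplectic basis in which $\bar\rho(G_p)\subset\sB(\F)$, with the diagonal characters $\bar\chi_1,\dots,\bar\chi_4$ in the order that Theorem \ref{thm:galois}(2) gives for $\Pi$ congruent to $f_0$. Throughout, $A$ is a complete Noetherian local $\OO$-algebra with residue field $\F$.

\begin{definition}\label{def:lifts}
Let $\rho:G_\Q\to\GSp_4(A)$ be a continuous lift of $\bar\rho$.
\begin{enumerate}
\item It is \emph{ordinary} if $\rho|_{G_p}$ is conjugate into $\sB(A)$, with diagonal characters $\chi_i$ lifting $\bar\chi_i$ and with $\chi_4$ unramified.
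\item It has \emph{weight $k$} if it is ordinary, satisfies \eqref{eq:weight} and has similitude character $\epsilon^{k_1+k_2-3}$.
\item It is \emph{minimal} if it is ordinary and unramified outside $S$, and $\rho(I_\ell)$ is topologically generated by a $\GSp_4(A)$-conjugate of
\[
u=\begin{pmatrix}1&1&0&0\\0&1&0&0\\0&0&1&-1\\0&0&0&1\end{pmatrix}\ \text{ for }\ell\mid M,\qquad\diag(1,-1,-1,1)\ \text{ for }\ell\mid\Delta_K.
\]
\end{enumerate}
\end{definition}

The $G_p$-stable flag in (1) is unique, because the $\bar\chi_i$ are distinct.

\subsection{Primes different from $p$}
A \emph{Taylor--Wiles prime} is a prime $q\notin S$ with $q\equiv1\pmod p$ such that $\bar\rho(\Frob_q)$ has four distinct eigenvalues in $\F$. For such a $q$, fix $\sigma_q\in I_q$ lifting a generator of tame inertia.

\begin{lemma}\label{lem:away}
Let $\rho:G_\Q\to\GSp_4(A)$ be any continuous lift of $\bar\rho$.
\begin{enumerate}
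\item For $\ell\mid N$, the group $\rho(I_\ell)$ is as in Definition \ref{def:lifts}(3). Moreover $H^0(G_\ell,\fg(1))=0$.
\item If $q$ is a Taylor--Wiles prime and $\rho(\sigma_q)$ has similitude $1$, then $\rho(\sigma_q)$ is conjugate to $\diag(s_1,s_2,s_2^{-1},s_1^{-1})$ with $s_1,s_2\in1+\fm_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we show that a certain matrix $X$ with entries in $\fm_A$ vanishes. If $J$ is the ideal generated by its entries, it suffices to show that $X\equiv0\pmod{\fm_AJ}$. Congruences below are modulo $\fm_AJ$. Note that the similitude character is unramified at each $\ell\mid N$, since it is residually unramified and $p\nmid\ell-1$.

\emph{The case $\ell\mid M$.} By \cite{CarH} and \textsc{(optimallevel)}, at each prime above $\ell$ the representation $\bar\tau$ is a ramified extension of an unramified character $\psi$ by $\psi\bar\epsilon$, with $\psi^2=\bar\epsilon^{\kappa_1-2}$. So $\rho(I_\ell)$ is pro-$p$, and is generated by the image of a tame generator $t$.

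Let $\Phi$ be the image under $\rho$ of the square of a Frobenius lift in $G_\ell$, and put $m=\ell^2$. The reduction of $\Phi$ has the same eigenvalues $cm,c$ on $V_1$ and on $V_2$. For split $\ell$ this follows from the formula for $\psi^2$, and for inert $\ell$ it holds because Frobenius swaps $V_1$ and $V_2$. As $m^2\neq1$ in $\F$, Hensel's lemma gives a $\Phi$-stable decomposition $A^4=W_+\oplus W_-$ on whose summands $\Phi$ reduces to the scalars $cm$ and $c$.

Write $\rho(t)=1+n+X$, where $n$ is the block in $\Hom(W_-,W_+)$ and $X$ consists of the other three blocks. Then $n:W_-\to W_+$ is an isomorphism, and $X$ reduces to zero. The relation $\Phi\rho(t)\Phi^{-1}=\rho(t)^m$ gives
\[
\Phi(n+X)\Phi^{-1}\equiv m(n+X)+\tbinom m2(nX+Xn)+\tbinom m3nXn.
\]
For the block $X'$ of $X$ in $\Hom(W_+,W_-)$ this reads $m^{-1}X'\equiv mX'$, so $X'\equiv0$. For each diagonal block $X''$ it then reads $X''\equiv mX''$. Hence $X=0$.

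Now $n^2=0$ and $1+n$ is symplectic. So $W_+$ is Lagrangian, and $\langle nx,y\rangle$ is a perfect symmetric form on a Lagrangian complement of $W_+$. This form is residually hyperbolic by our convention on $\F$, hence hyperbolic. Choose isotropic vectors $e_2,e_4$ for it with $\langle ne_2,e_4\rangle=1$. Then $ne_2,e_2,-ne_4,e_4$ is a symplectic basis in which $\rho(t)=u$.

Finally, take $A=\F$. An element of $H^0(G_\ell,\fg(1))$ lies in $\Hom(W_+,W_-)$, by the action of $\Phi$, and commutes with $n$. It is therefore zero.

\emph{The case $\ell\mid\Delta_K$.} Let $\lambda$ be the prime of $K$ above $\ell$. Then $\bar\rho$ is unramified on $G_{K_\lambda}$, and a Frobenius lift $\phi$ has the same eigenvalues $a,b$ on $V_1$ and on $V_2$. Since $ab=\ell^{\kappa_1-1}$, we have
\[
(a-\ell b)(a-\ell^{-1}b)=(a+b)^2-(\ell+1)^2\ell^{\kappa_1-2}\neq0.
\]
So neither $\ell$ nor $\ell^{-1}$ is an eigenvalue of $\phi$ on $\End(V)$. In particular $H^0(G_\ell,\fg(1))=0$.

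If a tame generator of $I_{K_\lambda}$ maps to $1+X$, then $\rho(\phi)X\rho(\phi)^{-1}\equiv\ell X$, so $X=0$. Thus $\rho(I_\ell)$ is generated by a symplectic involution. Its two eigenspaces are orthogonal, and have rank two because its reduction swaps $V_1$ and $V_2$. This gives the required shape.

\emph{Taylor--Wiles primes.} Diagonalize a Frobenius lift in a symplectic basis, with eigenvalues $a_i$. Let $X$ be the off-diagonal part of $\rho(\sigma_q)$. The tame relation gives $(a_i/a_j-q)X_{ij}\equiv0$ for $i\neq j$, so $X=0$.
\end{proof}

\subsection{The prime $p$}
Fix $k\in\XX$. Let $L$ represent the lifts $G_p\to\sB(A)$ of $\bar\rho|_{G_p}$ that satisfy \eqref{eq:weight} and have similitude character $\epsilon^{k_1+k_2-3}$. Here lifts are not taken up to conjugacy.

\begin{proposition}\label{prop:local}
For every $g\geq0$, the ring $R_\infty=L\llbracket X_1,\dots,X_g\rrbracket$ is an $\OO$-flat Cohen--Macaulay domain of dimension $11+g$, and $R_\infty[1/p]$ is regular.
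\end{proposition}

\begin{proof}
We lift the diagonal first, and then one root group at a time.

\emph{Step 1.} The diagonal is determined by the values $\chi_j(\phi_p)=[\bar\chi_j(\phi_p)](1+u_j)$ for $j=3,4$, where brackets denote Teichm\"uller lifts. So it is parametrized by $L_0=\OO\llbracket u_3,u_4\rrbracket$. The positive roots give the characters
\[
\gamma_1=\chi_1/\chi_2,\quad\gamma_2=\chi_2/\chi_3,\quad\gamma_3=\chi_1/\chi_3,\quad\gamma_4=\chi_1/\chi_4,
\]
all residually nontrivial. On $I_p$ we have $\gamma_i=\epsilon^{n_i}$, and $n_i\geq2$ since $k\in\XX$.

Let $E=\{i:\bar\gamma_i=\bar\epsilon\}$. By \textsc{($p$-dist)} it contains at most one of $1,3,4$, so $|E|\leq2$. For $i\in E$, put
\[
a_i=\gamma_i(\phi_p)-1,\qquad w_i=(1+p)^{n_i-1}-1\in p\OO\setminus\{0\}.
\]
For $i=1,2,3,4$, the linear term of $a_i$ is $u_3-u_4$, $-2u_3$, $-u_3-u_4$, $-2u_4$ respectively. Hence the $a_i$ with $i\in E$ are part of a system of coordinates of $L_0$ over $\OO$.

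The continuous cochain complex of $L_0(\gamma_i)$ is perfect \cite[\S1]{Pot}. More precisely, there is a minimal complex $C_i$ of finite free $L_0$-modules with quasi-isomorphisms
\[
j:C_i\otimes_{L_0}W\longrightarrow C^\bullet(G_p,W(\gamma_i)),
\]
natural in the finitely generated $L_0$-module $W$. The ranks of its terms are the dimensions of the groups $H^\bullet(G_p,\F(\bar\gamma_i))$. By local duality and the Euler characteristic formula, $C_i$ is $L_0$ in degree $1$ if $i\notin E$, and is $L_0^2\to L_0$ in degrees $1,2$ if $i\in E$. In the second case duality gives $H^2(C_i)=L_0/(a_i,w_i)$, so in a suitable basis the differential is $(x,y)\mapsto a_ix+w_iy$.

\emph{Step 2.} Let $\sB=\sB_4\to\dots\to\sB_0=\sT$ be the quotients for which the kernel of $\sB_i\to\sB_{i-1}$ is the $i$-th root group. We construct finitely generated $L_0$-algebras $L_i$, maximal ideals $\fn_i$, and homomorphisms $r_i:G_p\to\sB_i(L_i)$ that become the universal $\sB_i$-valued lift after completion at $\fn_i$. The coordinates of $r_i$ will be continuous maps into finitely generated $L_0$-modules.

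Given $r_{i-1}$, lift it to a map $\tilde r:G_p\to\sB_i(L_{i-1})$ with such coordinates, which agrees with $\bar\rho$ modulo $\fn_{i-1}$. Its failure to be a homomorphism is a $2$-cocycle with values in a finitely generated $L_0$-submodule $W\subset\fn_{i-1}$. After changing $\tilde r$ by a $1$-cochain, this cocycle is $j(c_i)$ for some $c_i\in C_i^2\otimes W$.

Consider a specialization of $r_{i-1}$ to an Artinian ring $A$. Its lifts to $\sB_i(A)$ that reduce to $\bar\rho$ are the maps $\xi\tilde r$ with $\xi\in C^1(G_p,\fm_A(\gamma_i))$ and $d\xi=j(c_i)$. Now $j$ is a quasi-isomorphism and $C_i^0=0$. So these $\xi$ are exactly the cochains $j(v)+dz$ with $v\in C_i^1\otimes\fm_A$, $dv=c_i$ and $z\in\fm_A$, and the pair $(v,z)$ is unique. We may therefore take
\[
L_i=L_{i-1}[x_i,z_i]\ \ (i\notin E),\qquad L_i=L_{i-1}[x_i,y_i,z_i]/(a_ix_i+w_iy_i-c_i)\ \ (i\in E),
\]
with $\fn_i$ generated by $\fn_{i-1}$ and the new variables.

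\emph{Step 3.} Solving for the $y_i$ shows that $L_4[1/p]$ is a polynomial ring over $L_0[1/p]$, hence regular. Modulo $p$ the relations are $a_ix_i-c_i$, where $c_i$ is a polynomial in variables of index less than $i$. Give $L_0/p$ degree zero, and give the variables positive degrees with $\deg x_i>\deg c_i$. The leading forms $a_ix_i$ are squarefree monomials in disjoint sets of coordinates. They form a regular sequence and generate a radical ideal, so the same holds for the relations modulo $p$.

The ring $R_\infty$ is a completion of the excellent ring $L_4[X_1,\dots,X_g]$. It is therefore an $\OO$-flat complete intersection of dimension $3+8+g$, with $R_\infty[1/p]$ regular and $R_\infty/p$ reduced. By Serre's criterion it is normal. Being local, it is a domain.
\end{proof}

\begin{remark}\label{rem:singular}
If $E$ is empty, then $L$ is a power series ring over $\OO$. If $1\in E$, then $L$ is singular. Indeed, $\bar\chi_1$ and $\bar\chi_2$ occur in different summands of $V_1\oplus V_2$, so one can take $c_1=0$.
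\end{remark}

\section{Proving $R=\mathbb{T}$}

\subsection{Deformation problems}
Conjugacy classes of minimal lifts are represented by $\Rmin$. For $k\in\XX$ and a finite set $Q$ of Taylor--Wiles primes, let $R_{Q,k}$ represent the classes of lifts of weight $k$ that are unramified outside $S\cup Q$. These rings exist by \textsc{(Ind)} and the uniqueness of the flag at $p$.

Choose $g\in I_p$ with $\epsilon(g)=1+p$. The $\Lambda$-algebra structure on $\Rmin$ is given by $1+y_1\mapsto\chi_2\epsilon(g)$ and $1+y_2\mapsto\chi_3\epsilon^2(g)$. Modulo $P_k$, condition \eqref{eq:weight} holds. The similitude character then differs from $\epsilon^{k_1+k_2-3}$ by a character unramified at all finite primes, which must be trivial. So Lemma \ref{lem:away}(1) gives
\begin{equation}\label{eq:special}
\Rmin/P_k\Rmin=R_{\emptyset,k}.
\end{equation}

\begin{lemma}\label{lem:traces}\mbox{}
\begin{enumerate}
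\item The rings $\Rmin$ and $R_{Q,k}$ are topologically generated over $\OO$ by the traces of Frobenius elements.
\item If $\Pi$ has weight $k$, is unramified outside $S\cup Q$ and is congruent to $f_0$, then $\rho_\Pi$ arises from a map $R_{Q,k}\to\overline{\Z}_p$.
\item There is a unique $\OO$-algebra map $\Psi:\Rmin\to\TT$ sending the trace of $\Frob_\ell$ to $T_{\ell,2}$ for all $\ell\notin S$. It is $\Lambda$-linear and surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the Chebotarev density theorem, it suffices to show that a first-order deformation with constant trace is trivial. Its class vanishes in $H^1(G_\Q,\End V)$ by \cite[Th\'eor\`eme 1]{CarT}, and $\mathfrak{gsp}(V)$ is a direct summand of the Galois module $\End V$.

(2) Choose a stable lattice over a finite extension $\OO'$ of $\OO$. Its reduction is isomorphic to $\bar\rho$, by Brauer--Nesbitt. In particular $\rho_\Pi$ is irreducible. By Schur's lemma, a multiple of the symplectic form lifts the form on $V$. The flag in Theorem \ref{thm:galois}(2) is self-dual and lifts the standard flag, both by uniqueness. Take a symplectic basis adapted to it that lifts the standard basis. In this basis $\rho_\Pi$ is a lift of weight $k$ over the preimage of $\F$ in $\OO'$.

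(3) By Theorem \ref{thm:hida}, the classical points embed the compact ring $\TT$ as a closed subring of a product of $p$-adic integer rings. By (2) and \eqref{eq:special}, $\Rmin$ maps $\Lambda$-linearly to this product. By (1) the image lies in $\TT$, and the map is unique. The image contains all the $T_{\ell,i}$ and $U_{p,i}$, by Theorem \ref{thm:galois}.
\end{proof}

By uniqueness, $\Psi$ is the natural map of Theorem \ref{thm:main}.

\subsection{Existence of Taylor--Wiles primes}
Put $r=\max\{2,\dim H^1(G_{\Q,S},\fg(1))\}$.

\begin{lemma}\label{lem:TW}
We have $H^0(G_\Q,\fg(1))=0$. For every $n\geq1$ there is a set $Q_n$ of $r$ Taylor--Wiles primes $q\equiv1\pmod{p^n}$ such that $H^1(G_{\Q,S},\fg(1))$ injects into $\bigoplus_{q\in Q_n}H^1(G_q,\fg(1))$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the image of $G_K$ in $\mathrm{PGL}(V_1)\times\mathrm{PGL}(V_2)$. By \textsc{(bigimage)} and Dickson's classification, each projection of $\Gamma$ is of the form $\mathrm{PSL}_2(\F')$ or $\mathrm{PGL}_2(\F')$. The intersection of $\Gamma$ with the product of the two simple groups $\mathrm{PSL}_2(\F')$ surjects onto each of them, so it is perfect by Goursat's lemma. Hence $\Gamma^{\mathrm{ab}}$ is killed by $2$.

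As $\bar\epsilon(G_K)=\F_p^\times$, there is a $z$ in the kernel of $G_K\to\Gamma$ with $\bar\epsilon(z)$ of order $(p-1)/2\geq3$. It acts on $V_1$ and $V_2$ by scalars with the same square. Let $F_n$ be the field cut out by $\bar\rho$ and $\mu_{p^n}$. Then $z^2$ is central in $\mathrm{Gal}(F_n/\Q)$ and acts on $\fg(1)$ by a scalar different from $1$. Therefore
\begin{equation}\label{eq:sah}
H^i(\mathrm{Gal}(F_n/\Q),\fg(1))=0\qquad(i=0,1).
\end{equation}

Take $\sigma\notin G_K$ in the inertia group of a prime dividing $\Delta_K$. Then $\epsilon(\sigma)=1$, and $\bar\rho(\sigma)$ is an involution swapping $V_1$ and $V_2$. Since $\SL_2(\F_p)$ is perfect, some $g\in G_K$ with $\epsilon(g)=1$ has eigenvalues $4^{\pm1}$ on $V_1$ and is trivial on $V_2$. The matrix $h=\bar\rho(g\sigma)$ has eigenvalues $\pm2,\pm\frac12$, which are distinct because $p\geq7$.

Under $\SL_2(\F_p)\times\SL_2(\F_p)$, the summands of
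\[
\fg\cong\mathfrak{sl}(V_1)\oplus\mathfrak{sl}(V_2)\oplus\Hom(V_1,V_2)
\]
are irreducible and pairwise non-isomorphic, and $\sigma$ swaps the first two. So every nonzero $G_\Q$-submodule of $\fg(1)$ contains $h^2-h^{-2}$ or $h-h^{-1}$. Both are nonzero and fixed by the semisimple operator $\mathrm{Ad}\,h$, so neither lies in $(\mathrm{Ad}\,h-1)\fg$.

Let $c$ be a cocycle with nonzero class in $H^1(G_{\Q,S},\fg(1))$. By \eqref{eq:sah}, the set $c(G_{F_n})$ spans a nonzero submodule. Hence there is a $g'\in G_{F_n}$ with
\[
c(g'g\sigma)=c(g')+c(g\sigma)\notin(\mathrm{Ad}\,h-1)\fg.
\]
The Chebotarev density theorem now gives infinitely many Taylor--Wiles primes $q\equiv1\pmod{p^n}$ at which $c$ is locally nontrivial. Choosing $r$ primes one after another proves the lemma.
\end{proof}

\begin{lemma}\label{lem:generators}
For $k\in\XX$ and $Q=Q_n$, there is a surjection
\[
R_\infty:=L\llbracket X_1,\dots,X_{2r-4}\rrbracket\twoheadrightarrow R_{Q,k}\llbracket z_1,\dots,z_6\rrbracket.
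\]
\end{lemma}

\begin{proof}
Within a deformation class, the lifts with $\rho(G_p)\subset\sB(A)$ form a torsor under the formal group of $\sB/\sZ$, which has dimension $6$. So the ring on the right represents such lifts, and it is an $L$-algebra. Its tangent space relative to $L$ consists of the cocycles $G_{\Q,S\cup Q}\to\fg$ that vanish identically on $G_p$. As $H^0(G_\Q,\fg)=0$, this space has dimension $\dim\Sel+h^0(G_p,\fg)$, where $\Sel$ is the kernel of $H^1(G_{\Q,S\cup Q},\fg)\to H^1(G_p,\fg)$.

The dual Selmer group consists of classes that are trivial at $Q$, so it vanishes by Lemma \ref{lem:TW}. The Greenberg--Wiles formula \cite[\S2.3]{DDT} and local duality give
\[
\dim\Sel+h^0(G_p,\fg)=\sum_{\ell\mid N}h^0(G_\ell,\fg(1))+\sum_{q\in Q}h^0(G_q,\fg(1))-h^0(G_{\mathbb{R}},\fg)=0+2r-4.
\]
Here we used Lemma \ref{lem:away}(1), the regularity of $\bar\rho(\Frob_q)$, and the fact that complex conjugation has similitude $-1$.
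\end{proof}

\subsection{Auxiliary Iwahori levels}
Let $Q$ be a finite set of Taylor--Wiles primes. For $q\in Q$, let $\Delta_q$ be the maximal $p$-quotient of $\sT(\F_q)/\sZ(\F_q)$. Let $\zeta\in\Z_q^\times$ correspond to $\sigma_q$ by class field theory. Then $\Delta_q$ is the product of two cyclic groups, each of order the $p$-part of $q-1$, generated by
\[
\delta_{q,1}=\diag(\zeta,\zeta,1,1),\qquad\delta_{q,2}=\diag(\zeta,1,\zeta,1).
\]
Put $\Delta_Q=\prod_{q\in Q}\Delta_q$. Let $\UU_0\subset\GSp_4(\widehat{\Z})$ consist of the elements that are trivial modulo $N$ and lie in $\Iw_q$ for all $q\in Q$. It is neat, since $N\geq5$. Let $\UU_1$ be the kernel of $\UU_0\to\Delta_Q$.

For $k\in\XX$, take the part of $\cS_k(\UU_1)$ on which $\Gamma_0^{(2)}(N)$, viewed adelically at the primes dividing $N$, acts by $\eta$. Localize it at the maximal ideal at which $T_{p,2}$, $T'_{p,1}$ and the $T_{\ell,i}$ with $\ell\notin S\cup Q$ take the residual values of $U_{p,2}$, $U_{p,1}$ and $T_{\ell,i}$ on $f_0$. Call the result $H_{Q,k}$. Since $p\nmid|\GSp_4(\Z/N\Z)|$, it is a direct summand of the $\OO[\Delta_Q]$-module $\cS_k(\UU_1)$.

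\begin{proposition}\label{prop:free}
Fix $Q$ and $k\in\XX$, and put $k'=k+(m,m)$. For all sufficiently large multiples $m$ of $p-1$, the module $H_{Q,k'}$ is free over $\OO[\Delta_Q]$.
\end{proposition}

\begin{proof}
The map $Y_{\UU_1}\to Y_{\UU_0}$ is an \'etale $\Delta_Q$-torsor. Let $f:X_1\to X_0$ be the normalization of $X_0=X_{\UU_0}$ in $Y_{\UU_1}$. The generic points of $D$ have characteristic zero. Over $\mathbb{C}$, the monodromy around a component of $D$ is a unipotent element, which has trivial image in each $\sT(\F_q)$. So $f$ is unramified in codimension one, and it is an \'etale $\Delta_Q$-torsor by purity of the branch locus.

Put $\mathcal{E}=\omega^{k'}(-D)$ on $X_0$. Over $\mathbb{C}$, the scheme $X_1$ is the toroidal compactification for the same cone decomposition, and $Y_{\UU_1}$ is dense in the special fibre. Hence $H^0(X_1,f^*\mathcal{E})=\cS_{k'}(\UU_1)$.

By Theorem \ref{thm:lan} and Serre vanishing on the minimal compactification, $\mathcal{E}$ has no higher cohomology once $m$ is large. The same then holds for $\mathcal{E}/p$. As $\Delta_Q$ is a $p$-group, $\F[\Delta_Q]$ is a successive extension of trivial modules, so $f_*f^*\mathcal{E}/p$ is a successive extension of copies of $\mathcal{E}/p$. By Nakayama's lemma, $f^*\mathcal{E}$ has no higher cohomology.

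Pull back a finite affine cover of $X_0$. The \v{C}ech complex of $f^*\mathcal{E}$ is a finite resolution of $\cS_{k'}(\UU_1)$, and its terms are flat over $\OO[\Delta_Q]$ because $f$ is a torsor. So $\cS_{k'}(\UU_1)$ is finite and flat over the local ring $\OO[\Delta_Q]$, and its direct summands are free.
\end{proof}

We abbreviate $C(X;a,b)=(X-a)(X-a^{-1})(X-b)(X-b^{-1})$.

\begin{proposition}\label{prop:action}
For every $k\in\XX$, the ring $R_{Q,k}$ acts $\OO[\Delta_Q]$-linearly on $H_{Q,k}$, with the following properties.
\begin{enumerate}
\item For $q\in Q$, the characteristic polynomial of $\sigma_q$ in the universal deformation acts as $C(X;\delta_{q,1},\delta_{q,2})$.
\item The space of coinvariants $(H_{Q,k})_{\Delta_Q}[1/p]$ has dimension between $1$ and $8^{|Q|}d_0$, and $R_{Q,k}$ acts on it through $R_{Q,k}\to R_{\emptyset,k}\to\TT/P_k\TT$.
\end{enumerate}
\end{proposition}

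\begin{proof}
Decompose $H_{Q,k}\otimes\overline{\Q}_p$ according to automorphic representations $\Pi$. These have trivial central character, as $\sZ(\widehat{\Z})$ acts trivially, and they are congruent to $f_0$. Let $R_{Q,k}$ act on the $\Pi$-part through the map of Lemma \ref{lem:traces}(2). By Lemma \ref{lem:traces}(1), it acts through the algebra generated by the $T_{\ell,2}$, so it preserves $H_{Q,k}$.

Suppose that a character $\chi$ of $\Delta_q$ occurs in the $\Pi$-part. By (P1), $\Pi_q$ is a constituent of some $I(\theta)$ with $\theta|_{\sT(\Z_q)}=\chi$. Both $\rho_\Pi(I_q)$ and the image of $\chi$ are pro-$p$, so the character $\xi$ in Theorem \ref{thm:galois}(3) is unramified. Hence the eigenvalues of $\rho_\Pi(\sigma_q)$ are the $\chi(\delta_{q,j})^{\pm1}$. This proves (1).

If $\Pi$ contributes to the coinvariants, we may take $\chi$ trivial, and then $\theta$ is unramified. For $i\neq j$, the value $(\theta_i/\theta_j)(q)$ reduces to a ratio of distinct eigenvalues of $\bar\rho(\Frob_q)$, whereas $q\equiv1\pmod p$. By (P2), $\Pi_q=I(\theta)$. This representation is unramified, and its space of $\Iw_q$-fixed vectors has dimension $8$. So $\Pi$ has level $\Gamma_0^{(2)}(N)$. Conversely, every $\Pi$ of that level and weight $k$ that is congruent to $f_0$ contributes. Now (2) follows from Theorem \ref{thm:hida}.
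\end{proof}

\subsection{Passing to the limit}
Let $\cA=\OO\llbracket t_1,\dots,t_s\rrbracket$ and $\fa=(t_1,\dots,t_s)$. Fix $e_1,\dots,e_s\in\fa$ such that $\cA/(p,e_1,\dots,e_s)$ is finite.

\begin{lemma}\label{lem:limit}
Let $R_\infty$, $R$ and $R'$ be complete Noetherian local $\OO$-algebras with residue field $\F$, and let $\Psi:R\to R'$ be a surjection. Assume that $R_\infty$ is a Cohen--Macaulay domain of dimension $s+1$ with $R_\infty[1/p]$ regular. Let $d\geq1$. Suppose that for infinitely many $n$ there are continuous $\OO$-algebra maps
\[
\iota_n:\cA\to R_\infty,\quad\pi_n:R_\infty\twoheadrightarrow R,\quad\varphi_n:R_\infty\to M_d(\cA/\fm_{\cA}^n),\quad\psi_n:R'\to M_d(\OO/p^n)
\]
such that
\[
\text{\rm(i) }\ \varphi_n\iota_n(e_j)=e_j\ \text{ for all }j,\qquad\text{\rm(ii) }\ \pi_n\iota_n(\fa)=0,\qquad\text{\rm(iii) }\ \varphi_n\bmod\fa=\psi_n\Psi\pi_n.
\]
Then $\Psi$ is an isomorphism, and $R$ is finite and free over $\OO$.
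\end{lemma}

\begin{proof}
There are only finitely many continuous maps from a topologically finitely generated $\OO$-algebra to a given finite one. By a diagonal argument, along a subsequence the four maps converge to maps $\iota$, $\pi$, $\varphi:R_\infty\to M_d(\cA)$ and $\psi:R'\to M_d(\OO)$. These satisfy (i)--(iii), and $\pi$ is surjective.

Let $R_\infty$ act on $H=\cA^d$ through $\varphi$. By (i), the sequence $p,\iota(e_1),\dots,\iota(e_s)$ is $H$-regular with finite quotient. So $H$ is a finitely generated $R_\infty$-module of depth $s+1$. As $R_\infty$ is a domain of that dimension, $H$ is faithful.

It follows that this sequence is a system of parameters of $R_\infty$, and hence so is $p,\iota(t_1),\dots,\iota(t_s)$. The latter is then regular on both $R_\infty$ and $H$. Thus $R_0=R_\infty/\iota(\fa)R_\infty$ is finite and free over $\OO$, and $H$ is finite and free over $\cA$ acting through $\iota$. Its rank for this second action is again $d$, because by (i) both actions give the same finite quotient $H/(p,e_1,\dots,e_s)H$.

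Let $\mathfrak{k}=\ker(\Psi\pi)$. By (ii) and (iii),
\[
\iota(\fa)H\subset\mathfrak{k}H\subset\fa H.
\]
The quotients of $H$ by the outer terms are both free of rank $d$ over $\OO$, so the three submodules are equal. Hence $\mathfrak{k}$ kills $H\otimes_{R_\infty}R_0$.

By the Auslander--Buchsbaum formula, $H[1/p]$ is locally free of positive rank over the regular ring $R_\infty[1/p]$. So $R_0[1/p]$ acts faithfully on $(H\otimes_{R_\infty}R_0)[1/p]$. Since $R_0$ has no $p$-torsion, $\mathfrak{k}$ maps to zero in $R_0$. The surjections $R_0\to R\to R'$ are therefore isomorphisms.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Fix $k\in\XX$. We apply Lemma \ref{lem:limit} to $R_{\emptyset,k}\to\TT/P_k\TT$, with $s=2r+6$ and with $R_\infty$ as in Lemma \ref{lem:generators}. This ring has dimension $11+2r-4=s+1$, and it has the required properties by Proposition \ref{prop:local}.

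Name the variables of $\cA$ as $z_1,\dots,z_6$ and $t_{i,1},t_{i,2}$ for $1\leq i\leq r$. For the $e_j$ take $z_1,\dots,z_6$ and, for each $i$, the coefficients of $X^3$ and $X^2$ in
\[
C(X;1+t_{i,1},1+t_{i,2})-(X-1)^4.
\]
Both terms are monic and palindromic, so these two coefficients generate the ideal of all coefficients. Setting $X=1+t_{i,j}$ shows that this ideal contains $t_{i,j}^4$. Thus $\cA/(p,e_1,\dots,e_s)$ is finite.

Given $n$, first choose $Q=Q_n=\{q_1,\dots,q_r\}$ by Lemma \ref{lem:TW}. Then choose a multiple $m$ of $(p-1)p^n$ so large that Proposition \ref{prop:free} applies to $k'=k+(m,m)$. Since $\epsilon^m\equiv1\pmod{p^n}$, we have compatible identifications
\begin{equation}\label{eq:congruent}
R_{Q,k}/p^n=R_{Q,k'}/p^n,\qquad\TT/(P_k,p^n)=\TT/(P_{k'},p^n).
\end{equation}
The rank of $H_{Q,k'}$ over $\OO[\Delta_Q]$ lies between $1$ and $8^rd_0$, by Proposition \ref{prop:action}(2). So it takes the same value $d$ for infinitely many $n$. For these $n$ we define the four maps, using the surjection $R_\infty\to R_{Q,k}\llbracket z\rrbracket$ of Lemma \ref{lem:generators}, where $z=(z_1,\dots,z_6)$.

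\begin{itemize}[leftmargin=2em]
\item Let $s_{i,1},s_{i,2}\in R_{Q,k}$ be the elements given by Lemma \ref{lem:away}(2) at $q_i$. Let $\iota_n$ be any lift of the map $\cA\to R_{Q,k}\llbracket z\rrbracket$ that fixes $z$ and sends $1+t_{i,j}$ to $s_{i,j}$.

\item Let $\pi_n$ be induced by $z\mapsto0$ and the surjection $R_{Q,k}\to R_{\emptyset,k}$. The latter sends each $s_{i,j}$ to $1$, which gives (ii).

\item Let $\cA$ act on $H_{Q,k'}\llbracket z\rrbracket$ by $1+t_{i,j}\mapsto\delta_{q_i,j}$. As $q_i\equiv1\pmod{p^n}$, the kernel of $\cA\to\OO[\Delta_Q]\llbracket z\rrbracket$ lies in $\fm_{\cA}^n$. So $H_{Q,k'}\llbracket z\rrbracket/\fm_{\cA}^n$ is free of rank $d$ over $\cA/\fm_{\cA}^n$. By \eqref{eq:congruent}, the ring $R_{Q,k}\llbracket z\rrbracket$ acts on it, and a choice of basis gives $\varphi_n$. Proposition \ref{prop:action}(1) gives (i).

\item The quotient of this module by $\fa$ is $(H_{Q,k'})_{\Delta_Q}/p^n$. The coinvariants are $\OO$-free, so by Proposition \ref{prop:action}(2) and \eqref{eq:congruent} the action on this quotient factors through $\TT/P_k\TT$. This defines $\psi_n$ and gives (iii).
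\end{itemize}

By Lemma \ref{lem:limit} and \eqref{eq:special}, for every $k\in\XX$ the map $\Rmin/P_k\Rmin\to\TT/P_k\TT$ is an isomorphism of finite free $\OO$-modules. Their rank is $b=\dim_\F\Rmin/\fm_\Lambda\Rmin$, which does not depend on $k$. The topological Nakayama lemma gives surjections of $\Lambda$-modules
\[
\Lambda^b\twoheadrightarrow\Rmin\twoheadrightarrow\TT,
\]
whose composite is bijective modulo each $P_k$. Its kernel therefore lies in $\bigcap_{k\in\XX}P_k\Lambda^b$. This intersection is zero, by Weierstrass preparation in one variable at a time. So both maps are isomorphisms.\qed

\begin{thebibliography}{99}

\bibitem{Box} G.~Boxer, \emph{Torsion in the coherent cohomology of Shimura varieties and Galois representations}, arXiv:1507.05922.

\bibitem{CG} F.~Calegari and D.~Geraghty, \emph{Minimal modularity lifting for nonregular symplectic representations}, Duke Math. J. \textbf{169} (2020).

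\bibitem{CarH} H.~Carayol, \emph{Sur les repr\'esentations $l$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986).

\bibitem{CarT} H.~Carayol, \emph{Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet}, Contemp. Math. \textbf{165} (1994).

\bibitem{DDT} H.~Darmon, F.~Diamond and R.~Taylor, \emph{Fermat's last theorem}, Current Developments in Mathematics 1995, International Press.

\bibitem{DP} S.~V.~Deo and B.~Palvannan, \emph{A minimal modularity lifting theorem for Siegel modular forms}, arXiv:2607.13100.

\bibitem{Dia} F.~Diamond, \emph{The Taylor--Wiles construction and multiplicity one}, Invent. Math. \textbf{128} (1997).

\bibitem{FC} G.~Faltings and C.-L.~Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem{Fuj} K.~Fujiwara, \emph{Deformation rings and Hecke algebras in the totally real case}, arXiv:math/0602606.

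\bibitem{GT} A.~Genestier and J.~Tilouine, \emph{Syst\`emes de Taylor--Wiles pour $\GSp_4$}, Ast\'erisque \textbf{302} (2005).

\bibitem{Hid} H.~Hida, \emph{Control theorems of coherent sheaves on Shimura varieties of PEL type}, J. Inst. Math. Jussieu \textbf{1} (2002).

\bibitem{HN} M.-L.~Hsieh and K.~Namikawa, \emph{Inner product formula for Yoshida lifts}, Ann. Math. Qu\'e. \textbf{42} (2018).

\bibitem{Jor} A.~Jorza, \emph{Galois representations for holomorphic Siegel modular forms}, Math. Ann. \textbf{355} (2013).

\bibitem{Kis} M.~Kisin, \emph{Moduli of finite flat group schemes, and modularity}, Ann. of Math. \textbf{170} (2009).

\bibitem{LanB} K.-W.~Lan, \emph{Arithmetic compactifications of PEL-type Shimura varieties}, Princeton University Press, 2013.

\bibitem{LanK} K.-W.~Lan, \emph{Higher Koecher's principle}, Math. Res. Lett. \textbf{23} (2016).

\bibitem{Lau} G.~Laumon, \emph{Fonctions z\^etas des vari\'et\'es de Siegel de dimension trois}, Ast\'erisque \textbf{302} (2005).

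\bibitem{Mok} C.~P.~Mok, \emph{Galois representations attached to automorphic forms on $\mathrm{GL}_2$ over CM fields}, Compos. Math. \textbf{150} (2014).

\bibitem{Nak} S.~Nakajima, \emph{On Galois module structure of the cohomology groups of an algebraic variety}, Invent. Math. \textbf{75} (1984).

\bibitem{NT} J.~Newton and J.~A.~Thorne, \emph{Adjoint Selmer groups of automorphic Galois representations of unitary type}, J. Eur. Math. Soc. \textbf{25} (2023).

\bibitem{PilP} V.~Pilloni, \emph{Prolongement analytique sur les vari\'et\'es de Siegel}, Duke Math. J. \textbf{157} (2011).

\bibitem{PilM} V.~Pilloni, \emph{Modularit\'e, formes de Siegel et surfaces ab\'eliennes}, J. Reine Angew. Math. \textbf{666} (2012).

\bibitem{PilH} V.~Pilloni, \emph{Sur la th\'eorie de Hida pour le groupe $\GSp_{2g}$}, Bull. Soc. Math. France \textbf{140} (2012).

\bibitem{Pot} J.~Pottharst, \emph{Analytic families of finite-slope Selmer groups}, Algebra Number Theory \textbf{7} (2013).

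\bibitem{RS} B.~Roberts and R.~Schmidt, \emph{Local newforms for $\GSp(4)$}, Lecture Notes in Math. \textbf{1918}, Springer, 2007.

\bibitem{Roc} A.~Roche, \emph{Types and Hecke algebras for principal series representations of split reductive $p$-adic groups}, Ann. Sci. \'Ecole Norm. Sup. \textbf{31} (1998).

\bibitem{Sno} A.~Snowden, \emph{Singularities of ordinary deformation rings}, Math. Z. \textbf{288} (2018).

\bibitem{Tay} R.~Taylor, \emph{On the $l$-adic cohomology of Siegel threefolds}, Invent. Math. \textbf{114} (1993).

\bibitem{TW} R.~Taylor and A.~Wiles, \emph{Ring-theoretic properties of certain Hecke algebras}, Ann. of Math. \textbf{141} (1995).

\bibitem{Urb} E.~Urban, \emph{Sur les repr\'esentations $p$-adiques associ\'ees aux repr\'esentations cuspidales de $\GSp_{4/\Q}$}, Ast\'erisque \textbf{302} (2005).

\bibitem{Wei} R.~Weissauer, \emph{Four dimensional Galois representations}, Ast\'erisque \textbf{302} (2005).

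\bibitem{Wei2} R.~Weissauer, \emph{Existence of Whittaker models related to four dimensional symplectic Galois representations}, Modular forms on Schiermonnikoog, Cambridge University Press, 2008.

\bibitem{Wil} A.~Wiles, \emph{Modular elliptic curves and Fermat's last theorem}, Ann. of Math. \textbf{141} (1995).

\end{thebibliography}

\end{document}
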